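\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title{Partial regularity of optimal transportation between spaces with different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an optimal map from an $m$-dimensional source to an $n$-dimensional target is continuous outside a closed set of measure zero, as it is when $m=n$. If $n=1$, we show that it is locally Lipschitz outside such a set, for every twisted, non-degenerate $C^2$ cost and almost everywhere continuous densities. For the quadratic cost between a convex domain and an arbitrary submanifold, we prove in all dimensions that $C^\alpha$ densities give a map which is $C^{1,\alpha}$ outside such a set. For general costs, however, the answer is negative whenever $m>n\geq2$, even if the cost and the densities are smooth.
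\end{abstract}

\section{Introduction}

Let $\mu=f\,dx$ and $\nu=g\,dy$ be probability measures on spaces $X$ and $Y$ of dimensions $m\geq n$, and let $c(x,y)$ be a cost function. In Monge's problem one minimizes
\[
\int_X c(x,F(x))\,d\mu
\]
over the Borel maps $F$ with $F_\#\mu=\nu$. A twist condition on $c$ guarantees a unique minimizer, and we are interested in its regularity.

When $m=n$ there are two kinds of results. Continuity on all of $X$, for all smooth marginals, requires strong conditions on the cost and the target \cite{mtw,loeper}. Regularity outside a closed set of measure zero does not. This was proved by Figalli \cite{fig} and Figalli and Kim \cite{fk} for the quadratic cost, and by De Philippis and Figalli \cite{dpf} for all twisted, non-degenerate costs. For the quadratic cost and smooth data, the singular set has recently been shown to have dimension at most $n-1$ \cite{cl}.

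When $m>n$, the known results seem all to be of the first kind. Pass \cite{pass} showed that continuity for all smooth marginals essentially forces the problem to reduce to one in equal dimensions. For other costs he proved continuity when $m=2$ and $n=1$, under a mass comparison condition linking $c$, $\mu$ and $\nu$. Chiappori, McCann and Pass \cite{cmp} treated $n=1$ and any $m$ under a related condition, called nestedness. McCann and Pass \cite{mp} showed that the potential on $Y$ solves a nonlocal equation of Monge-Amp\`ere type. They obtained regularity when this equation happens to be local, and either $n=1$ or the potential is already known to be $C^{2,\alpha}$ and the operator is smooth.

Here we impose no such compatibility between the cost and the marginals. Discontinuities must then be allowed, and the natural goal is the analogue of \cite{dpf}. We determine exactly the dimensions in which it holds. If $n=1$, the optimal map is locally Lipschitz on an open set of full mass, for every twisted, non-degenerate cost (Theorem \ref{one}). If $m>n\geq2$, there are a smooth cost and smooth positive densities, on connected domains, for which the closure of the set of discontinuities has positive measure (Theorem \ref{counter}). A result for $n\geq2$ must therefore use more than smoothness of the data. We prove one for the quadratic cost: if $X$ is convex, $Y$ is any $C^{2,\alpha}$ submanifold and the densities are $C^\alpha$, then $F$ is $C^{1,\alpha}$ on an open set of full mass (Theorem \ref{quad}). We do not decide whether this persists for non-convex $X$, and we do not study higher regularity.

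Section 2 fixes notation and recalls the equation of \cite{mp}. Sections 3 and 4 contain the two regularity theorems, and the last section contains the counterexample.

\section{Conditions and definitions}

Throughout, $X\subset\R^m$ is bounded and open, and $Y$ is a relatively compact open subset of an $n$-dimensional manifold. Formulas on $Y$ are written in a chart, and $f=0$ outside $X$. We put $s=-c$ and assume the following.

\medskip\noindent
\textbf{(A0)} $s$ is $C^2$ in a neighbourhood of $\overline X\times\overline Y$.\\
\textbf{(A1)} (Twist) $y\mapsto D_xs(x,y)$ is injective on $\overline Y$ for each $x\in X$.\\
\textbf{(A2)} (Non-degeneracy) $D^2_{xy}s$ has rank $n$ on $\overline X\times\overline Y$.

\medskip
By Kantorovich duality \cite[Chapters 5 and 10]{vil} there are continuous, locally semiconvex functions satisfying
\[
u(x)=\max_{y\in\overline Y}\,[s(x,y)-v(y)],\qquad v(y)=\max_{x\in\overline X}\,[s(x,y)-u(x)],
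\]
such that a plan is optimal exactly when it is concentrated on the compact set $\Gamma=\{u(x)+v(y)=s(x,y)\}\subset\overline X\times\overline Y$. We write $\Gamma^x\subset\overline Y$ and $\Gamma_y\subset\overline X$ for its slices. If $u$ is differentiable at $x\in X$, then $\Gamma^x$ is a single point $F(x)$, by \textbf{(A1)}. This defines the optimal map. By compactness, if $\Gamma^{x_0}=\{y_0\}$, then $\Gamma^x$ is close to $y_0$ whenever $x$ is close to $x_0$.

\begin{definition}
The singular set $\Sigma$ is the complement in $X$ of the largest open set on which $F$ agrees $\mu$-almost everywhere with a continuous map.
\end{definition}

If $f>0$ in $X$, then $Du=D_xs(x,F(x))$ has a continuous representative off $\Sigma$. In that case $\Sigma$ contains every $x$ for which $s(x,\cdot)-v$ has two maximizers.

Let $Y_2$ be the set of points of $Y$ at which $v$ and its subdifferential are differentiable. It has full measure by Alexandrov's theorem \cite[Theorem 14.25]{vil}, and $Dv$ is continuous on it. For $y\in Y_2$ and $x\in\Gamma_y$ we have
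\[
D_ys(x,y)=Dv(y),\qquad \cM(x,y):=D^2v(y)-D^2_{yy}s(x,y)\geq0 .
\]
Set $J=\det(D^2_{yx}s\,D^2_{xy}s)^{1/2}$. The next lemma is essentially \cite[Theorem 1]{mp}. We give the proof because we need to control $\partial X$ as well.

\begin{lemma}\label{eq}
(i) Let $f^*\geq 0$ be a Borel function equal to $f$ almost everywhere in $\R^m$. Then for almost every $y$,
\begin{equation}\label{mpeq}
g(y)=\int_{\Gamma_y}f^*(x)\frac{\det\cM(x,y)}{J(x,y)}\,d\cH^{m-n}(x).
\end{equation}
(ii) For $\mu$-almost every $x_0$ we have $\Gamma^{x_0}=\{y_0\}$, with $y_0\in Y_2$ and $\cM(x_0,y_0)>0$.
\end{lemma}

\begin{proof}
We claim that for Borel $\varphi\geq0$,
\[
\int_{Y_2}\int_{\Gamma_y}\varphi\,\frac{\det\cM}{J}\,d\cH^{m-n}dy=\int_{\overline X}\ \sum_{y\in Y_2\cap\Gamma^x}\varphi(x,y)\,dx .
\]
This is a local statement. Split $x=(x',t)$ so that $D^2_{x'y}s$ is invertible, and solve $D_ys(x',t,y)=p$ for $x'=\xi(t,y,p)$. The map $(y,t)\mapsto(\xi(t,y,Dv(y)),t)$ is differentiable relative to the set $\{y\in Y_2\}$, and hence countably Lipschitz there. Its Jacobian is $|\det\cM/\det D^2_{x'y}s|$. On level sets of $D_ys(\cdot,y)$ we have $d\cH^{m-n}/J=dt/|\det D^2_{x'y}s|$, so the claim is the area formula.

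For $\varphi=f^*(x)1_E(y)$ the right side is $\nu(E)$, which gives (i). For (ii), take $\varphi$ to be the indicator of $\{\det\cM=0\}$ and use $\nu(Y_2)=1$.
\end{proof}

\section{Regularity for one dimensional targets}

In this section $n=1$. We assume that $f$ is bounded and continuous at almost every point of $\R^m$, and that $g$ is continuous at almost every point of $Y$. For instance, $f$ may be any bounded continuous density on a domain whose boundary has measure zero.

The sets $\Gamma_y$ need not vary continuously, but they are upper semicontinuous. This is enough to bound $v''$ from below.

\begin{lemma}\label{lsc}
For $\nu$-almost every $y_0$ and every $q<v''(y_0)$, the function $v(y)-qy^2/2$ is convex near $y_0$.
\end{lemma}

\begin{proof}
Let $f^*$ be the upper semicontinuous envelope of $f$, which equals $f$ almost everywhere. For $y\in Y_2$ put
\[
\Phi(y,q)=\int_{\Gamma_y}f^*(x)\frac{(q-s_{yy}(x,y))_+}{J(x,y)}\,d\cH^{m-1}(x).
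\]
By Lemma \ref{eq}, $\Phi(y,v''(y))=g(y)$ on a set $Y_3$ of full measure. Let $y_0\in Y_3$ be a continuity point of $g$ with $g(y_0)>0$, and let $q<v''(y_0)$. Replacing $v''(y_0)$ by $q$ strictly lowers the integrand wherever it is positive, so $\Phi(y_0,q)<g(y_0)$.

As $y\to y_0$ in $Y_2$, the hypersurfaces $\{s_y(\cdot,y)=v'(y)\}$ are, locally near $\Gamma_{y_0}$, graphs which converge in $C^1$. The function $1_\Gamma f^*(q-s_{yy})_+/J$ is bounded and upper semicontinuous. Fatou's lemma therefore gives $\limsup\Phi(y,q)\leq\Phi(y_0,q)$. For $y\in Y_3$ near $y_0$ we obtain $\Phi(y,q)<g(y)=\Phi(y,v''(y))$, and so $v''(y)>q$. The singular part of the distributional second derivative of $v$ is non-negative by semiconvexity, and the lemma follows.
\end{proof}

\begin{theorem}\label{one}
Let $n=1$, let $m$ be arbitrary, and assume \textbf{(A0)}--\textbf{(A2)}. If $f$ and $g$ are as above, then $F$ is locally Lipschitz on an open set $X'\subseteq X$ with $\mu(X')=1$.
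\end{theorem}

\begin{proof}
For $\mu$-almost every $x_0$, Lemma \ref{eq}(ii) holds and Lemma \ref{lsc} applies at $y_0=F(x_0)$. Choose $q$ with $s_{yy}(x_0,y_0)<q<v''(y_0)$. Then there are $\delta>0$ and an interval $I$ around $y_0$ such that, for all $x$ near $x_0$, we have $\Gamma^x\subset I$ and $v(y)-s(x,y)-\delta y^2/2$ is convex on $I$. If $x_1,x_2$ are near $x_0$ and $y_i\in\Gamma^{x_i}$, then $y_i$ minimizes $v-s(x_i,\cdot)$. Adding the two resulting inequalities gives
\begin{align*}
\delta|y_1-y_2|^2&\leq s(x_1,y_1)+s(x_2,y_2)-s(x_1,y_2)-s(x_2,y_1)\\
&\leq C|x_1-x_2|\,|y_1-y_2|.
\end{align*}
Thus $F$ is single valued and Lipschitz near $x_0$.
\end{proof}

The following examples show that the conclusion cannot be raised to $C^1$, and that the continuity hypothesis cannot be replaced by upper and lower bounds. The first is a variant of an example in \cite{pass}.

\begin{example}
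Let $h$ be positive, bounded, increasing and left continuous on $Y=(0,1)$, with a dense set of jumps and $\int h=1$. Take $X=\{0<x_1<1,\ 0<x_2<h(x_1)\}$, $f=g=1$ and $s=x_1y$. Then $F(x)=\int_0^{x_1}h$, which is $C^1$ on no open set.
\end{example}

\begin{example}
Let $Y=(0,1)$ and $v''=1+1_E$, where both $E$ and its complement meet every interval in positive measure. Let $s((p,t),y)=py+ty^2/2$, and let $w_t$ be the convex envelope of $v-ty^2/2$ on $[0,1]$, so that $0\leq w_t''\leq2$ for $t\geq0$. Let $\mu$ be uniform on
\[
X=\{(p,t):0<t<3/2,\ w_t'(0)<p<w_t'(1)\}.
\]
The map $F(\cdot,t)=(w_t')^{-1}$ maximizes $s-v$, so it is optimal. Its image density is proportional to $\int_0^{3/2}w_t''\,dt\in[\frac12,3]$. For $t>1$ the function $v-ty^2/2$ is convex on no interval. Then $F(\cdot,t)$ is strictly increasing with nowhere dense range, so its jumps are dense. Hence $\Sigma$ contains the non-empty open set $X\cap\{t>1\}$.
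\end{example}

\section{Regularity for the quadratic cost}

In this section $0<\alpha<1$, $X$ is convex and $0\leq f\in C^\alpha(\overline X)$. The set $\overline Y$ lies in an embedded $C^{2,\alpha}$ submanifold of $\R^m$ of any dimension $n$, and $g\in C^\alpha_{loc}(Y)$. The cost is $|x-y|^2/2$, so we may take $s=x\cdot y$. In the integrals below, $f$ denotes a non-negative $C^\alpha$ extension from $\overline X$ to $\R^m$.

We follow the small perturbation method of Savin \cite{savin}. The new point is that the nonlocal part of (\ref{mpeq}) disappears upon linearization.

Fix $x_0,y_0$ as in Lemma \ref{eq}(ii), with $f(x_0)>0$. We translate both points to the origin and normalize $v(0)=0$. Write points of $\overline Y$ as $z=(z',z'')\in\R^n\times\R^{m-n}$. After a rotation, $\overline Y$ consists near $0$ of the points $\hat y=(y,\zeta(y))$, where $D\zeta(0)=0$. We write $v(y)$ for $v(\hat y)$. Lemma \ref{eq}(ii) gives $\kappa>0$ such that
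\begin{equation}\label{gap}
v(z)\geq4\kappa|z|^2\ \text{ on }\overline Y,\qquad P_0:=D^2v(0)\geq8\kappa I.
\end{equation}
For $t\in\R^{m-n}$, a $C^2$ function $\varphi$ and a point $y$, put $A_t(y)=t\cdot D^2\zeta(y)$ and
\begin{align*}
x_t&=x_t[\varphi,y]=(D\varphi(y)-t\cdot D\zeta(y),\,t),\\
h_t(z)&=h_t[\varphi,y](z)=v(z)-\varphi(y)-x_t\cdot(z-\hat y).
\end{align*}
These are affine in $t$. We first put (\ref{mpeq}) in viscosity form.

\begin{lemma}\label{visc}
Suppose $\varphi(y)=v(y)$, and let
\begin{align*}
T^+&=\{t:x_t\in\overline X,\ h_t\geq0\text{ on }\overline Y\},\\
T^-&=\{t:x_t\in X,\ h_t>0\text{ on }\overline Y\setminus\{\hat y\},\ D^2\varphi(y)>A_t(y)\},\\
I^\pm&=\int_{T^\pm}\det(D^2\varphi(y)-A_t(y))f(x_t)\,dt.
\end{align*}
If $\varphi\geq v$ near $y$, then $D^2\varphi(y)\geq A_t(y)$ on $T^+$ and $g(y)\leq I^+$. If $\varphi\leq v$ near $y$, then $g(y)\geq I^-$.
\end{lemma}

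\begin{proof}
Suppose $\varphi\geq v$ near $y$. The matrix inequality is the second order condition at a minimum. Let $\varphi_\delta=\varphi+|\cdot-y|^4-\delta$, and let $E$ be the part of $\{v>\varphi_\delta\}$ near $y$. It is open and shrinks to $y$ as $\delta\to0$.

Suppose $x=(p,t)$ and $\Gamma^x$ meets $E$. The function $y_1\mapsto\varphi_\delta(y_1)-x\cdot\hat y_1$ is at least $-u(x)$ on $\partial E$, and smaller somewhere in $E$. It thus has an interior minimum $y_1\in E$, and $x=x_t[\varphi_\delta,y_1]$. Since $\Gamma$ is closed, $t$ lies in any given neighbourhood $T'$ of the compact set $T^+$ once $\delta$ is small. By the area formula,
\[
\nu(E)\leq\int_{T'}\int_E|\det(D^2\varphi_\delta-A_t)|\,f(x_t[\varphi_\delta,y_1])\,dy_1dt .
\]
Divide by $|E|$, let $\delta\to0$, and shrink $T'$.

Now suppose $\varphi\leq v$ near $y$, and let $T'\subset T^-$ be compact. Put $\varphi_\delta=\varphi-|\cdot-y|^4+\delta$. Choose a ball $B$ about $y$ on which $\varphi\leq v$ and $\varphi_\delta-t\cdot\zeta$ is strictly convex for all $t\in T'$. Let $E=B\cap\{v<\varphi_\delta\}$.

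For small $\delta$, $y_1\in E$ and $t\in T'$, the point $x=x_t[\varphi_\delta,y_1]$ lies in $X$, and $\Gamma^x\subset B$ by compactness. For $y_2\in B\setminus E$,
\[
v(y_2)-x\cdot\hat y_2\geq\varphi_\delta(y_2)-x\cdot\hat y_2\geq\varphi_\delta(y_1)-x\cdot\hat y_1>v(y_1)-x\cdot\hat y_1,
\]
so $\Gamma^x\subset E$. As $(y_1,t)\mapsto x$ is injective, the bound on $\nu(E)$ above now holds in reverse. Let $\delta\to0$ and exhaust $T^-$.
\end{proof}

\begin{definition}
Let $Q$ be a quadratic polynomial on $\R^n$, with Hessian $P$ and tangent affine function $\ell$ at $b$. Put $d=d(z)=|z-\hat b|$. We say that $v$ is $(\eps,\delta,\Lambda)$-flat in $B_r(b)$, with polynomial $Q$, if:

\smallskip\noindent
(F1) $|v-Q|\leq\eps r^2$ in $B_r(b)$, and $|v(z)-Q(z')|\leq\Lambda\eps r^{-\alpha}d^{2+\alpha}$ for $d\geq r$;\\
(F2) $v(z)-\ell(z')\geq\kappa d^2$ for $d\geq r$;\\
(F3) $\eps+r^\alpha/\eps+|b|+|DQ(b)|+|P-P_0|\leq\delta$.

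\smallskip\noindent
In this case we set $w(\xi)=(v-Q)(b+r\xi)/(\eps r^2)$ for $\xi\in B_1$.
\end{definition}

\begin{lemma}\label{lin}
For small $\delta$, one can associate to each flat configuration a number $\gamma$ and an operator $L=a^{ij}\partial_{ij}$ with constant coefficients, whose ellipticity bounds do not depend on the configuration or on $\Lambda$, with the following property. Let $\psi$ be a quadratic polynomial with coefficients bounded by $K$, and let $\psi(\xi)=w(\xi)$ at some $\xi\in B_{1/2}$.

\smallskip\noindent
(i) If $\psi\geq w$ near $\xi$, then $L\psi\geq\gamma-o(1)$.\\
(ii) If $\psi\leq w$ near $\xi$ and $\psi-K|\cdot-\xi|^2\leq w$ in $B_1$, then $L\psi\leq\gamma+o(1)$.

\smallskip\noindent
Here $o(1)\to0$ uniformly as $\delta\to0$, for fixed $K$ and $\Lambda$.
\end{lemma}

\begin{proof}
We restrict $t$ to a fixed ball containing the projection of $\overline X$. Let $\bar x_t=x_t[Q,b]$ and $\bar h_t=h_t[Q,b]$. Let $\lambda(t)$ be the least eigenvalue of $P-A_t(b)$, and $R=\eps^{-1/4}r$. Define
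\[
T=\{t:\bar x_t\in\overline X,\ \lambda(t)\geq0,\ \bar h_t(z)\geq0\text{ whenever }d\geq R\}.
\]
We have $\bar h_0=v-\ell$ and $|\bar h_t-\bar h_0|\leq C|t|d^2$. By (F2) and (F3), $T$ contains a fixed ball about $0$. Since $f(0)>0$, the operator
\[
L\psi=\int_T\big(\operatorname{cof}(P-A_t(b)):D^2\psi\big)f(\bar x_t)\,dt
\]
is uniformly elliptic. Set $G=\int_T\det(P-A_t(b))f(\bar x_t)\,dt$ and $\gamma=(g(b)-G)/\eps$.

From now on constants may depend on $K$ and $\Lambda$. Let $y=b+r\xi$ and $\varphi=Q+\eps r^2\psi((\cdot-b)/r)$, and use the notation of Lemma \ref{visc}. Since $r^\alpha=o(\eps)$, we have $g(y)=g(b)+o(\eps)$ and
\[
\int_T\det(D^2\varphi-A_t(y))f(x_t)\,dt=G+\eps L\psi+o(\eps).
\]
It therefore suffices to show that $I^+$ is at most this integral plus $o(\eps)$ in case (i), and that $I^-$ is at least this integral minus $o(\eps)$ in case (ii).

Directly from the definitions,
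\begin{equation}\label{shift}
|x_t-\bar x_t|\leq Cr,\qquad|h_t(z)-\bar h_t(z)|\leq Crd\quad\text{for }d\geq r.
\end{equation}
We also claim that, for $d\geq r$,
\begin{equation}\label{focal}
\min\{h_t(z),\bar h_t(z)\}\leq0\quad\Longrightarrow\quad\lambda(t)\leq C\eps(d/r)^\alpha.
\end{equation}
For $d$ bounded below this is trivial, as $\eps\geq r^\alpha$. For small $d$ we have $|z'-y|\geq d/4$, and (F1) and Taylor's formula for $\zeta$ give
\[
h_t(z)=\tfrac12(z'-y)^T(P-A_t(b))(z'-y)+O(\eps r^{-\alpha}d^{2+\alpha}).
\]
The same holds for $\bar h_t$ with $b$ in place of $y$, and this proves (\ref{focal}). In case (ii), for $d\leq r$, the hypothesis on $\psi$ bounds the error term from below by $-C|z'-y|^2\eps$. So in that case $h_t(z)\leq0$ with $z\neq\hat y$ and $d\leq r$ implies $\lambda(t)\leq C\eps$.

Let $k(t)$ be the signed distance from $\bar x_t$ to $\partial X$, positive inside. For $\varrho=R,2R,4R,\dots$ let
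\[
k_\varrho(t)=\inf\{\bar h_t(z)/d^2:\varrho\leq d\leq2\varrho\}.
\]
The functions $\lambda$, $k$ and $k_\varrho$ are concave, and uniformly positive at $t=0$. Integrating along rays, the set where any one of them has absolute value at most $\sigma$ has measure at most $C\sigma$. Define
\[
\mathcal E=\{|\lambda|\leq C\eps^{3/4}\}\cup\{|k|\leq Cr\}\cup\bigcup_\varrho\{|k_\varrho|\leq Cr/\varrho,\ |\lambda|\leq C\eps(\varrho/r)^\alpha\}.
\]
Since $|\det(D^2\varphi-A_t(y))|\leq C(|\lambda(t)|+\eps)$,
\[
\int_{\mathcal E}|\det(D^2\varphi-A_t(y))|\,dt\leq C\Big(\eps^{3/2}+r+\eps\sum_\varrho(r/\varrho)^{1-\alpha}\Big)=o(\eps).
\]

In case (i), $\lambda\geq-C\eps$ on $T^+$. If $t\in T^+$ violates one of the three conditions defining $T$, then (\ref{shift}) and (\ref{focal}) place it in $\mathcal E$.

In case (ii), let $t\in T\setminus T^-$. If $x_t\notin X$, then $|k|\leq Cr$. If $D^2\varphi-A_t(y)$ is not positive definite, or if $h_t(z)\leq0$ for some $z\neq\hat y$ with $d\leq R$, then $0\leq\lambda\leq C\eps^{3/4}$. If $h_t(z)\leq0$ with $d\geq R$, then (\ref{shift}) and (\ref{focal}) apply. In each case $t\in\mathcal E$.

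Finally, the determinant is non-negative on $T\setminus\mathcal E$ and on $T^-$. The required comparisons follow.
\end{proof}

\begin{lemma}\label{improve}
There is $\theta\in(0,\frac14)$ such that for every $\Lambda$ there is $\delta>0$ with the following property. If $v$ is $(\eps,\delta,\Lambda)$-flat in $B_r(b)$, then $|v-Q'|\leq\theta^{2+\alpha}\eps r^2$ in $B_{\theta r}(b)$ for some quadratic polynomial $Q'$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and take flat configurations with $\delta\to0$, giving $w_k$, $L_k$ and $\gamma_k$. Since $|w_k|\leq1$, vertical translates of $\pm16|\xi|^2$ touch $w_k$ from above and from below at points of $B_{1/2}$. Lemma \ref{lin} then bounds $\gamma_k$, for large $k$, independently of $\Lambda$.

Pass to a subsequence such that $L_k\to L$ and $\gamma_k\to\gamma$, and such that for each integer $j$ the least $j$-Lipschitz majorants and greatest $j$-Lipschitz minorants of $w_k$ converge uniformly. Let $w^*\geq w_*$ be the half-relaxed limits of $w_k$ \cite[Section 6]{cil}. By Lemma \ref{lin}, $Lw^*\geq\gamma\geq Lw_*$ in $B_{1/2}$ in the viscosity sense. The second condition in (ii) holds here with a large $K$, because the touching occurs on a ball of fixed size and $|w_k|\leq1$.

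We show that $w^*=w_*$ almost everywhere, by the method of sliding paraboloids. Use linear coordinates in which $L=\Delta$, and fix a ball $B'\Subset B_{1/2}$. For large $K$, consider the convex function
\[
\Phi_k(\eta)=\sup_{\xi\in B_1}\big\{\eta\cdot\xi-\tfrac12|\xi|^2-w_k(\xi)/K\big\}.
\]
Suppose it is twice differentiable at $\eta\in B'$, with Hessian $N$. The supremum is attained at $\xi=D\Phi_k(\eta)$, and $|\xi-\eta|\leq2/\sqrt K$. At $\xi$, the function $w_k$ is touched from below on all of $B_1$ by a paraboloid with Hessian $-KI$. By Legendre duality it is also touched from below, locally, by one with Hessian $K((N+I/K)^{-1}-I)$. For large $k$, Lemma \ref{lin}(ii) gives
\[
\operatorname{tr}(N+I/K)^{-1}\leq n+C/K.
\]
The inequality of arithmetic and geometric means yields $\det N\geq1-C/K$. By the area formula, these points $\xi$ form a set of measure at least $(1-C/K)|B'|$. They therefore fill $B'$ up to measure $C/\sqrt K$.

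The same argument applies to $-w_k$. At a point which is touched from both sides, the $j$-Lipschitz majorant and minorant of $w_k$ coincide, for some $j=j(K)$. Their limits enclose $w_*$ and $w^*$, and so $w_*=w^*$ in $B'$ outside a set of measure $C/\sqrt K$. Now let $K\to\infty$.

A subsolution and a supersolution of $\Delta w=\gamma$ which agree almost everywhere are the same smooth function $w$. Hence $w_k\to w$ locally uniformly in $B_{1/2}$. In $B_{1/4}$, $w$ differs from its second order Taylor polynomial by at most $C_0|\xi|^3$, with $C_0$ independent of $\Lambda$. Choosing $\theta$ with $C_0\theta^3\leq\frac12\theta^{2+\alpha}$, the lemma follows by contradiction.
\end{proof}

\begin{theorem}\label{quad}
Let $c(x,y)=|x-y|^2/2$, and let $X$, $Y$, $f$ and $g$ be as at the beginning of this section. Then $F$ is locally $C^{1,\alpha}$ on an open set $X'\subseteq X$ with $\mu(X')=1$.
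\end{theorem}

\begin{proof}
Put $r_j=\theta^jr_0$, $\eps_j=\theta^{j\alpha}\eps_0$ and $Q_0(y)=\frac12y^TP_0y$. We have $v(z)-Q_0(z')=o(|z|^2)$, and this function is bounded. So, given $\eps_0$, condition (F1) holds at scale $r_0$ with $\Lambda=1$, for all $|b|\leq r_0^2$, once $r_0$ is small.

Fix such a $b$, and suppose that $|v-Q_i|\leq\eps_ir_i^2$ in $B_{r_i}(b)$ for $i\leq j$. Then
\begin{equation}\label{tele}
|Q_{i+1}(y)-Q_i(y)|\leq C\eps_i\max\{r_i,|y-b|\}^2\qquad(i<j),
\end{equation}
with $C$ depending on $\theta$. Given $z$ with $d\geq r_j$, sum (\ref{tele}) starting from the last $i$ with $r_i\geq d$, or from $i=0$ if there is none. This gives (F1) at scale $r_j$, with $\Lambda$ depending only on $\theta$ and $n$. Let $\delta$ be given by Lemma \ref{improve} for this $\Lambda$.

By (\ref{tele}), $|D^2Q_j-P_0|\leq C\eps_0$ and $|DQ_j(b)|\leq Cr_0$. Also $r_j^\alpha/\eps_j=r_0^\alpha/\eps_0$. So (F3) holds if first $\eps_0$ and then $r_0$ are chosen small. For $d\geq r_0$ we have $|\ell_j(z')|\leq C(\eps_0+r_0)d^2$, and (F2) follows from (\ref{gap}). For $r_j\leq d\leq r_0$, (F2) follows from $D^2Q_j\geq7\kappa I$ and $|v-Q_j|\leq\Lambda\eps_0d^2$. Lemma \ref{improve} now supplies $Q_{j+1}$, and the induction continues.

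The $Q_j$ converge to a polynomial $Q^b$ with $|v(y)-Q^b(y)|\leq C|y-b|^{2+\alpha}$, uniformly in $b$. Thus $v$ is $C^{2,\alpha}$ near $0$. For $x=(p,t)$ near $x_0$, the points of $\Gamma^x$ are near $0$ and solve $Dv(y)-t\cdot D\zeta(y)=p$. Since $P_0>0$, the implicit function theorem shows that $F$ is $C^{1,\alpha}$ near $x_0$. This applies to $\mu$-almost every $x_0$.
\end{proof}

\section{Failure of partial regularity for higher dimensional targets}

In outline, the construction is as follows. Along a set of positive measure in $Y$, part of each fibre will have $\det\cM=0$ and will lie in $\partial X$. Nearby, changes of $\partial X$ and $f$ which are tiny in $C^\infty$ can produce a small but rough forcing term in (\ref{mpeq}). When $n\geq2$, such a term can move $D^2v$ a definite distance, over a great many scales, until another part of the fibre degenerates. We arrange for this to happen in infinitely many places.

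The first lemma describes this drift. Unbounded Hessians for rough right hand sides go back to Wang \cite{wang}; see also \cite{fjm}. Here we need a right hand side made of indicators of almost horizontal half planes, and the effect is of second order. Put $q_\lambda(p)=\frac12(\lambda p_1^2+\lambda^{-1}p_2^2)$.

\begin{lemma}\label{drift}
Let $0<\lambda_-<\lambda_+<1$ and $0<a_0<\frac14$. There is an odd function $\eta\in C_c^\infty(-2a_0,2a_0)$ with the following property. Set
\[
h_\rho(p)=\int\eta(a)1_{\{p_2>ap_1+\rho a^3\}}\,da .
\]
For small $\eps>0$ there is $\rho=\rho(\eps)>0$, tending to $0$ with $\eps$, such that the convex solution of
\[
\det D^2\phi=1+\eps h_\rho\ \text{ in }B_1\subset\R^2,\qquad\phi=q_{\lambda_-}\ \text{ on }\partial B_1
\]
is $C^2$ in $B_1$ and satisfies, as $\eps\to0$:

\smallskip\noindent
(i) $\phi\to q_{\lambda_-}$ and $\eps h_\rho\to0$ in $C^\infty(\{\frac14\leq|p|\leq\frac12\})$;\\
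(ii) the distance from $D^2\phi$ to $\{D^2q_\lambda:\lambda_-\leq\lambda\leq\lambda_+\}$ tends to $0$ uniformly in $B_{1/2}$;\\
(iii) near $(0,\rho/4)$, $h_\rho=0$ and $\phi$ is smooth, and $D^2\phi(0,\rho/4)\to D^2q_{\lambda_+}$.
\end{lemma}

\begin{proof}
We use two standard facts. First, in the plane, a convex solution with positive $C^\beta$ right hand side is locally $C^{2,\beta}$. The interior estimate is uniform if the right hand side is bounded below and bounded in $C^\beta$, and the solution is uniformly close to a given uniformly convex quadratic \cite{caf}. Second, convex $C^{1,1}$ functions which agree on the boundary of a disc satisfy
\begin{equation}\label{abp}
\|\phi-\tilde\phi\|_{L^\infty}\leq C\big\|(\det D^2\phi)^{1/2}-(\det D^2\tilde\phi)^{1/2}\big\|_{L^2}.
\end{equation}
This follows from Alexandrov's maximum principle \cite[Section 9.1]{gt} and Minkowski's determinant inequality.

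For $\rho>0$ we have $h_\rho(p)=h_1(p/\rho)$. The sublevel set estimate for monic cubics gives $h_1\in C^{1/3}(\R^2)$. The function $h_0$ is homogeneous of degree zero and smooth away from the origin. For $|p|\geq C\rho$, the implicit function theorem gives $|D^j(h_\rho-h_0)|\leq C_j\rho|p|^{-j-1}$. Since $\eta$ is odd, $h_\rho$ is even in $p_2$, and hence so is $\phi$.

\emph{Approximate solutions.} Let $\lambda\in[\lambda_-/2,1]$ and $L_\lambda=\lambda^{-1}\partial_{11}+\lambda\partial_{22}$. Put $\tilde\eta(a)=\eta(a)/(\lambda^{-1}a^2+\lambda)$ and
\[
\psi_\lambda(p)=\frac14\int\tilde\eta(a)(p_2-ap_1)|p_2-ap_1|\,da .
\]
This is homogeneous of degree two and smooth away from the origin, and $L_\lambda\psi_\lambda=h_0$. With $\sigma_a=\operatorname{sgn}(p_2-ap_1)$,
\[
\det D^2\psi_\lambda=\frac18\iint\tilde\eta(a)\tilde\eta(a')(a-a')^2\sigma_a\sigma_{a'}\,da\,da'.
\]
In the coordinates $\xi=(\lambda^{1/2}p_1,\lambda^{-1/2}p_2)$ the operator $L_\lambda$ is the Laplacian. Let $\vartheta$ be the polar angle of $\xi$, and let $\gamma(\lambda)$ be the Fourier coefficient of $\cos2\vartheta$ in $-\det D^2\psi_\lambda$.

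If $\eta$ were $\delta_{a_0}-\delta_{-a_0}$, then $-\det D^2\psi_\lambda$ would be a positive multiple of $\operatorname{sgn}(p_2^2-a_0^2p_1^2)$. This is $-1$ on a double sector about the horizontal axis and $1$ elsewhere, so $\gamma$ would be negative. We fix a smooth odd approximation $\eta$ for which
\[
V(\lambda):=-\tfrac12\lambda\gamma(\lambda)>0\quad\text{on }[\lambda_-/2,1].
\]

By evenness in $p_2$ there is no $\sin2\vartheta$ mode. We can therefore solve
\[
L_\lambda\omega^0_\lambda=-\det D^2\psi_\lambda-\gamma\cos2\vartheta
\]
with $\omega_\lambda^0$ homogeneous of degree two, even in $p_2$, smooth away from the origin and smooth in $\lambda$. Define
\[
W_\lambda=q_\lambda+\eps\psi_\lambda+\eps^2\Big(\omega_\lambda^0+\frac\gamma8(\xi_1^2-\xi_2^2)\log(|\xi|^2+\eps^2)\Big).
\]
For small $\eps$ this is uniformly convex in $B_1$, and $\|D^2(W_\lambda-q_\lambda)\|_{L^2}\leq C\eps$. We have $\det(D^2q_\lambda+D^2\psi)=1+L_\lambda\psi+\det D^2\psi$ for any $\psi$, and $\Delta((\xi_1^2-\xi_2^2)\log|\xi|)=4\cos2\vartheta$. It follows that
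\begin{equation}\label{approx}
\det D^2W_\lambda=1+\eps h_0+O(\eps^3)
\end{equation}
in $L^2(B_1)$, and in $C^1$ away from the origin. Since $\xi_1^2-\xi_2^2=2\lambda\,\partial_\lambda q_\lambda$, for fixed $\theta\in(0,1)$ we also have, uniformly in $B_1$,
\begin{equation}\label{scale}
\theta^{-2}W_\lambda(\theta p)=W_{\lambda+\tau V(\lambda)}(p)+O(\eps^3),\qquad\tau:=\eps^2\log(1/\theta).
\end{equation}

\emph{Iteration.} Let $T$ be the time in which the equation $\dot\lambda=V(\lambda)$ carries $\lambda_-$ to $\lambda_+$. With $\theta$ chosen below, put $N=\lfloor T/\tau\rfloor$ and $\rho=\theta^N$. The function $\phi_j(p)=\theta^{-2j}\phi(\theta^jp)$ solves the equation with $h_{\rho_j}$, where $\rho_j=\theta^{N-j}$. Set $\delta_j=\eps^3+\eps\rho_j^{1/2}$.

We construct numbers $\lambda_j$, starting from $\lambda_0=\lambda_-$. Let $E_j$ be the distance in $L^\infty(B_1)$ from $\phi_j-W_{\lambda_j}$ to the affine functions. By comparison, $E_0\leq C\eps$. We claim that if $j<N$, $E_j\leq\sqrt\eps$ and $\lambda_j$ is close to $[\lambda_-,\lambda_+]$, then $\lambda_{j+1}$ can be chosen so that
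\begin{equation}\label{step}
E_{j+1}\leq\tfrac12E_j+C\delta_j,\qquad|\lambda_{j+1}-\lambda_j-\tau V(\lambda_j)|\leq C(E_j+\delta_j).
\end{equation}

Write $\lambda=\lambda_j$ and $e=E_j+\delta_j$. Subtract an affine function from $\phi_j$, even in $p_2$, so that $z=\phi_j-W_\lambda$ satisfies $|z|\leq E_j$. On an annulus around $\partial B_{1/2}$, $\phi_j$ is bounded in $C^{2,1/3}$. There, by (\ref{approx}),
\[
\tfrac12\operatorname{cof}(D^2\phi_j+D^2W_\lambda):D^2z=O(\delta_j)\quad\text{in }C^{1/3}.
\]
Schauder estimates bound $z$ by $Ce$ in $C^{2,1/3}$ near $\partial B_{1/2}$. Let $\hat z$ solve $L_\lambda\hat z=0$ in $B_{1/2}$ with boundary values $z$. Then $\|\hat z\|_{C^2}\leq Ce$, so $W_\lambda+\hat z$ is convex. Using $\|h_{\rho_j}-h_0\|_{L^2}\leq C\rho_j^{1/2}$, we obtain
\[
\|\det D^2(W_\lambda+\hat z)-\det D^2\phi_j\|_{L^2(B_{1/2})}\leq C(\delta_j+\eps e+e^2).
\]
By (\ref{abp}), the same bound holds for $|z-\hat z|$.

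The function $\hat z$ is $L_\lambda$-harmonic and even in $p_2$. Near $0$ it is therefore an affine function plus $\kappa\,\partial_\lambda q_\lambda+O(e|p|^3)$, for some $|\kappa|\leq Ce$. Put $\lambda_{j+1}=\lambda+\tau V(\lambda)+\kappa$. Then (\ref{scale}) gives
\[
E_{j+1}\leq C\theta e+C_\theta(\delta_j+\eps e+e^2),
\]
with $C$ independent of $\theta$. Choosing $\theta$ and then $\eps$ small proves (\ref{step}).

Now $\sum_{j\leq N}\delta_j=O(\eps)$, so (\ref{step}) yields $\sum E_j=O(\eps)$. Thus $(\lambda_j)$ is the Euler scheme for $\dot\lambda=V(\lambda)$ with step $\tau$, perturbed by errors whose sum is $O(\eps)$. It stays within $O(\eps)$ of the exact solution. In particular, the hypotheses of the claim persist up to $j=N$, and $\lambda_N\to\lambda_+$.

Finally, $\phi_j-q_{\lambda_j}$ is $O(\eps)$ modulo affine functions. Interior estimates give $D^2\phi_j=D^2q_{\lambda_j}+O(\eps)$ on $\{\theta/2\leq|p|\leq1/2\}$ for all $j\leq N$, and on all of $B_{1/2}$ for $j=N$. This proves (ii), and also (iii), because $h_1=\int\eta=0$ near $(0,\frac14)$. Part (i) follows from higher Schauder estimates for $j=0$.
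\end{proof}

Next we link the Monge-Amp\`ere equation to the transportation problem. Let $S=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so that $\det S=-1$. For a positive definite matrix $U$, define
\[
\cJ(U)=-\det(U+S^{-1}),\qquad\cK(U)=2\det(U+\tfrac12S^{-1})-\tfrac12 .
\]
Expanding gives $\cJ+\cK=\det U$. With $Q=U^{-1}$ we have $\det(Q+S)=\cJ(U)\det Q$, and therefore
\begin{equation}\label{alg}
\det(Q+S)+\cK(U)\det Q=1 .
\end{equation}
Since $(Q+S)_{22}>0$, we have $Q+S\geq0$ exactly when $\cJ(U)\geq0$. The matrices $U_\lambda=D^2q_\lambda-\frac12S^{-1}$ satisfy
\[
\cK(U_\lambda)=\frac32,\quad\cJ(U_\lambda)=\frac1{2\lambda}-\frac34,\quad Q_\lambda:=U_\lambda^{-1}=\frac1{3\lambda+2}\begin{pmatrix}4&2\lambda\\2\lambda&4\lambda^2+2\lambda\end{pmatrix}.
\]
So $Q_\lambda$ degenerates to $Q_0=\operatorname{diag}(2,0)$ at $\lambda=0$, while $Q_\lambda+S$ degenerates at $\lambda=\frac23$. The drift will take us almost to $\lambda=\frac23$. A thin layer, like those used in lamination constructions, covers the remaining distance.

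\begin{lemma}\label{layer}
There is an open neighbourhood $\mathcal U$ of $U_{2/3}$ with the following property. Let $\phi$ be smooth near $p^*$, with $D^2\phi(p^*)\in\mathcal U$, $\cJ(D^2\phi)>0$ and $\cK(D^2\phi)=\frac32$. For small $\delta>0$, $\phi$ can be modified inside any prescribed small neighbourhood of $p^*$ to a smooth function $\phi^\delta$ such that, in this neighbourhood:

\smallskip\noindent
(i) $D^2\phi^\delta\geq\frac12I$ and $\cJ(D^2\phi^\delta)\geq0$, with $\cJ(D^2\phi^\delta)=0$ on a non-empty open set;\\
(ii) $\cK(D^2\phi^\delta)=\frac32+\hat H^\delta(p_1,z)$, where $z=(p_2-p_2^*)/\delta$. The functions $\hat H^\delta$ are supported in a fixed compact subset of $\{|z|<1\}$ and bounded in every $C^j$, and $|\partial_z\hat H^\delta|\leq\frac1{200}$.
\end{lemma}

\begin{proof}
Let $\bar\phi=\phi+\frac12p^TS^{-1}p$. Then $\bar\phi_{11}$ is close to $\frac16$, so we may form the partial Legendre transform $\psi(\xi,p_2)=\xi p_1-\bar\phi$, where $\xi=\bar\phi_1$. We have
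\begin{equation}\label{plt}
\bar\phi_{11}=\frac1{\psi_{\xi\xi}},\qquad\bar\phi_{12}=-\frac{\psi_{\xi2}}{\psi_{\xi\xi}},\qquad\psi_{22}=\frac{\bar\phi_{12}^2}{\bar\phi_{11}}-\bar\phi_{22}=\frac{\cJ(D^2\phi)}{\bar\phi_{11}}.
\end{equation}
In particular $\psi_{22}$ is positive, and it is small if $\mathcal U$ is small.

Fix even functions $\beta_0,\beta_1\in C_c^\infty(-1,1)$ with values in $[0,1]$, disjoint supports and equal integrals, such that $\beta_0=1$ near $0$. Put $\beta=\beta_0(z)-(e_0+e_1z)\beta_1(z)$, where $e_0$ and $e_1$ are determined by
\[
\int\psi_{22}(\xi,p_2^*+\delta z)\,\beta\,z^i\,dz=0,\qquad i=0,1.
\]
They are smooth in $(\xi,\delta)$, and equal $1$ and $0$ at $\delta=0$. So $\beta\leq1$ for small $\delta$.

Let $0\leq\chi(\xi)\leq1$ be a cutoff with small support, equal to $1$ near $\bar\phi_1(p^*)$. By the moment conditions, $\Theta_{zz}=\chi\psi_{22}\beta$ has a compactly supported solution $\Theta(\xi,z,\delta)$, which is smooth in all its variables. Put $\psi^\delta=\psi-\delta^2\Theta$, and let $\phi^\delta$ be the corresponding modification of $\phi$. Then $\psi^\delta_{22}=(1-\chi\beta)\psi_{22}$ is non-negative and vanishes on an open set. By (\ref{plt}), the same is true of $\cJ(D^2\phi^\delta)$.

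Also by (\ref{plt}), $D^2\phi^\delta-D^2\phi$ is a smooth function of $(p_1,z,\delta)$. At $\delta=0$ its only non-zero entry is the $22$ entry, which equals $\chi\psi_{22}(\xi,p_2^*)(\beta_0-\beta_1)(z)$. This and its $z$-derivative are bounded by an absolute constant times $\psi_{22}$. Since $U_{2/3}>\frac34I$, the remaining assertions hold if $\mathcal U$ and $\delta$ are small.
\end{proof}

We can now give the counterexample.

\begin{theorem}\label{counter}
Let $m>n\geq2$. There are bounded connected open sets $X\subset\R^m$ and $Y\subset\R^n$, a $C^\infty$ cost satisfying \textbf{(A0)}--\textbf{(A2)}, and probability densities $f\in C^\infty(\overline X)$ and $g\in C^\infty(Y)\cap C(\overline Y)$, both bounded away from zero, for which $\Sigma$ has positive Lebesgue measure. If $n=2$, then $X$ and $Y$ have $C^\infty$ boundaries. If $n>2$, each is a product of two domains with $C^\infty$ boundaries.
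\end{theorem}

\begin{proof}
We begin with $m=3$ and $n=2$. Fix $\lambda_+<\frac23$ with $U_{\lambda_+}\in\mathcal U$. A function introduced at stage $k$ is called \emph{small} if its $C^k$ norm is at most $2^{-k}\eps_*$, where $\eps_*$ is a sufficiently small fixed constant. The sum over $k$ of small functions is smooth.

\emph{Step 1: a degenerate potential.} Let $Y=B_3$ and $w_0=y_1^2+b(y)$, where $b$ is smooth and convex, vanishes on $\overline B_2$, and has positive definite Hessian elsewhere. The set $Dw_0(Y)$ is open and contains a rectangle $Z=[-4,4]\times[-2c_0,2c_0]$ for some $c_0>0$.

Let $K\subset[-1,1]$ be a Cantor set of positive measure. Choose distinct bounded gaps $J_k$ of $K$ and points $y^k\in J_k\times[-1,1]$ which accumulate at every point of $K\times[-1,1]$. Choose cutoffs $0\leq\chi_k\in C_c^\infty(J_k)$, equal to $1$ near $y_1^k$, and set
\[
w_1=w_0+\sum_k\tfrac12\chi_k(y_1)\,(y-y^k)^T(Q_{\lambda_k}-Q_0)(y-y^k).
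\]
We take $\lambda_k\in(0,\lambda_+)$ so close to $0$ that the $k$th term is small. The Hessian of that term has $11$ entry $O_k(\lambda_k)$ and $22$ entry at least $\lambda_k\chi_k$. Its $12$ entry is $O_k(\lambda_k\sqrt{\chi_k})$, because $(\chi_k')^2\leq C_k\chi_k$. Decreasing $\lambda_k$, we make $w_1-b$ convex on $\overline Y$.

Then $D^2w_1+S>0$ on $\overline Y$, $D^2w_1>0$ near $\partial Y$, and $\Omega:=Dw_1(Y)$ contains $Z$. Near $y^k$, $w_1$ is quadratic with Hessian $Q_{\lambda_k}$, and $Dw_1(y^k)=p^k:=(2y_1^k,0)$.

\emph{Step 2: local modifications.} Choose $r_k$ so small that $w_1$ is quadratic on the ellipse $G_k=y^k+Q_{\lambda_k}^{-1}B_{r_k}$, that $\operatorname{diam}G_k\leq1/k$, and that
\[
B^k:=Dw_1(G_k)=B_{r_k}(p^k)\Subset2J_k\times(-c_0,c_0).
\]
Let $u_k$ be the Legendre transform of this quadratic. Its Hessian is $U_{\lambda_k}$. Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ near $\overline B_{1/4}$, and write $\tilde p=(p-p^k)/r_k$. Apply Lemma \ref{drift} with $\lambda_-=\lambda_k$ and a value of $a_0$ specified in Step 3. Replace $u_k$ by
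\[
u_k+r_k^2\,\chi(\tilde p)\,(\phi-q_{\lambda_k})(\tilde p).
\]
For small $\eps$, its Hessian is close to $\{U_\lambda:\lambda_k\leq\lambda\leq\lambda_+\}$. It is therefore positive definite, with $\cJ>0$. For $|\tilde p|\leq\frac14$ we have $\cK=\frac32+2\eps h_\rho(\tilde p)$.

By Lemma \ref{drift}(iii), we may apply Lemma \ref{layer} to this function near $p^*=p^k+(0,r_k\rho/4)$. We then take the Legendre transform of the result. It is $C^2$ and equals $w_1$ outside a compact subset of $G_k$, and its gradient maps $G_k$ onto $B^k$. If $\eps$ is small enough, its Hessian is bounded independently of $k$.

Let $w$ be obtained from $w_1$ by making all these replacements. It is a uniform limit of $C^2$ functions with bounded Hessians, so $w\in C^{1,1}(\overline Y)$. Both $w$ and $w+\frac12y^TSy$ are convex, and $\det(D^2w+S)=0$ on an open subset of each $G_k$. Define on $B^k$
\[
H_k(p)=2\eps(\chi h_\rho)(\tilde p)+\hat H^\delta\big(p_1,(p_2-p_2^*)/\delta\big),
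\]
and extend it by zero. The function $\frac32+H_k$ agrees with $\cK((D^2w)^{-1})$ except on the annulus $\frac14\leq|\tilde p|\leq\frac12$, where Lemma \ref{drift}(i) applies. By (\ref{alg}),
\begin{equation}\label{gk}
\det(D^2w+S)+\big(\tfrac32+H_k(Dw)\big)\det D^2w=1+g_k\quad\text{in }G_k,
\end{equation}
where $g_k\in C_c^\infty(G_k)$ is small if $\eps$ is small enough.

\emph{Step 3: producing $H_k$ from smooth data.} We construct small functions $\Phi^k_\pm(p_1,t)$, compactly supported in $2J_k\times(-0.4,-0.1)$, and a small function $\sigma^k(p,t)$, compactly supported in $B^k\times(-0.4,-0.1)$. They will satisfy, for almost every $p$,
\begin{equation}\label{real}
H_k(p)=\int\Big(1_{\{p_2<\Phi^k_-\}}-1_{\{p_2<\Phi^k_+\}}+\sigma^k1_{\{p_2>\Phi^k_+\}}\Big)\,dt .
\end{equation}
Let $z(t)=100(t+0.2)$. Fix $\alpha_1\in C_c^\infty(-0.4,-0.3)$ which maps some interval $I$ diffeomorphically and increasingly onto $(-2,2)$. Fix $\alpha_2\in C_c^\infty(-0.3,-0.1)$ equal to $1$ where $|z(t)|\leq1$. Let $\tilde\chi_k\in C_c^\infty(2J_k)$ equal $1$ on the projection of $B^k$. Let $\zeta^\delta(p_1,\cdot)$ be the inverse of the increasing map $z\mapsto z+100\hat H^\delta(p_1,z)$. With $a(t)=a_0\alpha_1(t)$, define
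\begin{align*}
\Phi_-^k&=\tilde\chi_k(p_1)\big[a(t)(p_1-p_1^k)+r_k\rho\,a(t)^3+\alpha_2(t)(p_2^*+\delta z(t))\big],\\
\Phi_+^k&=\Phi_-^k+\delta\big[\zeta^\delta(p_1,z(t))-z(t)\big],\\
\sigma^k&=2\eps\,\chi(\tilde p)\,\eta(a(t))\,a'(t)\,1_I(t).
\end{align*}
Changing variables from $t$ to $a$, the last term of (\ref{real}) integrates to $2\eps(\chi h_\rho)(\tilde p)$. With $z=(p_2-p_2^*)/\delta$, the first two terms together integrate to $\frac1{100}((\zeta^\delta)^{-1}(z)-z)=\hat H^\delta$. This proves (\ref{real}).

Note that $p_2^*\to0$ with $\eps$, and that $\zeta^\delta-z$ is bounded in every $C^j$ as $\delta\to0$. So all three functions are small if we choose $a_0$, then $\eps$, then $\delta$ small enough. Let $\Phi_\pm$ and $\sigma$ be their sums over $k$.

\emph{Step 4: the source and the cost.} Take a smooth function $\tau:\R\to[0,1]$, supported in $(\frac14,2)$, with $\int\tau=1$ and $\tau=1$ on some interval. For $x=(p,t)\in\R^2\times\R$ put
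\[
s(x,y)=p\cdot y-\tfrac12\tau(t)\,y^TSy,\qquad w^t(y)=w(y)+\tfrac12\tau(t)\,y^TSy .
\]
Since $D_ps=y$, conditions \textbf{(A0)}--\textbf{(A2)} hold. Each $w^t$ is convex. Near $\partial Y$ it is smooth with positive definite Hessian. Hence $\Omega_t=Dw^t(Y)$ is a smooth domain with boundary $Dw^t(\partial Y)$, which varies smoothly with $t$. It equals $\Omega$ when $\tau(t)=0$.

Let $W\subset\R^3$ be a smooth domain obtained from $\{t>0\}$ by attaching a bump, contained in $Z\times(-\frac12,0]$, with one flat vertical side. More precisely, we require that $W$ coincide with $\{p_2<0\}$ in the box $[-3,3]\times[-c_0,c_0]\times[-0.4,-0.1]$. Let $W_\pm$ be the smooth domains obtained by replacing $\{p_2<0\}$ with $\{p_2<\Phi_\pm\}$ in this box. Set
\[
X=\{(p,t)\in W_-:\ (p,t-\tfrac52)\notin\overline{W_+},\ p\in\Omega_t\},\qquad f=1+\sigma(p,t-\tfrac52).
\]
This is a solid cylinder with a bump on its lower face and an almost identical dent in its upper face. It is smooth except along the edges $\partial\Omega\times\{0,\frac52\}$. We round these off, replacing the two faces near $\partial\Omega$ by graphs $t=\vartheta(p)$ and $t=\frac52-\vartheta(p)$. Here $\vartheta\in C^\infty(\Omega)\cap C(\overline\Omega)$ takes values in $[0,\frac14]$ and vanishes outside a thin collar of $\partial\Omega$ disjoint from $Z$.

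The bump and the dent cancel, apart from the terms in (\ref{real}). Thus for almost every $p\in\Omega$,
\[
H(p):=\tfrac34+\int_{t\notin(1/4,2)}(f1_X)(p,t)\,dt=\tfrac32-2\vartheta(p)+\sum_kH_k(p).
\]

\emph{Step 5: the optimal map.} For $x=(p,t)\in X$, the maximizers of $s(x,\cdot)-w$ are the solutions of $Dw^t(y)=p$. For almost every $x$ there is exactly one, which we call $F(x)$. By duality, $F$ is the optimal map from $f\,dx$ to its image.

We compute the density of this image by the area formula for the Lipschitz maps $Dw^t$. Use the identity
\[
\det(Q+\tau S)=(1-\tau)\det Q+\tau\det(Q+S)+\tau(1-\tau)
\]
and $\int_{1/4}^2(1-\tau)=\frac34$. With $c_1=\int\tau(1-\tau)$, the density is
\[
g=c_1+\det(D^2w+S)+H(Dw)\det D^2w .
\]
By convexity, $(Dw)^{-1}(B^k)=G_k$. Outside $\bigcup G_k$ we have $Dw=Dw_1$, and hence $D^2w=D^2w_1$ almost everywhere there. Combining this with (\ref{gk}),
\[
g=c_1+\det(D^2w_1+S)+\big(\tfrac32-2\vartheta(Dw_1)\big)\det D^2w_1+\sum_kg_k
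\]
almost everywhere. This function is smooth in $Y$, and continuous and positive on $\overline Y$. We divide $f$ and $g$ by their common total mass.

Now let $\tau(t)=1$. Then $\det D^2w^t$ vanishes on an open subset of $G_k$, and $Dw^t$ maps this subset to a null set. By invariance of domain, $Dw^t$ is not injective on $G_k$. So some $\bar p^k\in Dw^t(G_k)$ has two preimages, and $(\bar p^k,t)\in\Sigma$. The points $\bar p^k$ accumulate at every point of
\[
Dw^t(K\times[-1,1])=(Q_0+S)(K\times[-1,1]),
\]
a subset of $\Omega_t$ with positive area. Since $\Sigma$ is closed in $X$ and $\tau=1$ on an interval, $\Sigma$ has positive measure.

\emph{Other dimensions.} To increase $m$ by $j\geq1$, substitute $t=\log|\mathbf t|$ with $\mathbf t\in\R^{j+1}$, and multiply $f$ by a suitable constant times $|\mathbf t|^{-j-1}$. To increase both $m$ and $n$ by $j$, take the products of $X$ and $Y$ with a ball in $\R^j$, and add $x''\cdot y''$ to $s$. The optimal map is then the product of $F$ with the identity.
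\end{proof}

The only purpose of $\vartheta$ is to make $\partial X$ smooth. Without it, $X$ has two edges and $g$ is smooth on all of $\overline Y$.

\begin{thebibliography}{99}
\bibitem{caf} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.
\bibitem{cl} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, Hausdorff dimension of the singular set in optimal transport, arXiv:2610.28228.
\bibitem{cmp} P.-A. Chiappori, R. J. McCann and B. Pass, Multi- to one-dimensional optimal transport, \emph{Comm. Pure Appl. Math.} 70 (2017), 2405--2444.
\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{dpf} G. De Philippis and A. Figalli, Partial regularity for optimal transport maps, \emph{Publ. Math. IH\'ES} 121 (2015), 81--112.
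\bibitem{fig} A. Figalli, Regularity properties of optimal maps between nonconvex domains in the plane, \emph{Comm. Partial Differential Equations} 35 (2010), 465--479.
\bibitem{fjm} A. Figalli, Y. Jhaveri and C. Mooney, Nonlinear bounds in H\"older spaces for the Monge-Amp\`ere equation, arXiv:1508.02692.
\bibitem{fk} A. Figalli and Y.-H. Kim, Partial regularity of Brenier solutions of the Monge-Amp\`ere equation, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 559--565.
\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{loeper} G. Loeper, On the regularity of solutions of optimal transportation problems, \emph{Acta Math.} 202 (2009), 241--283.
\bibitem{mtw} X.-N. Ma, N. S. Trudinger and X.-J. Wang, Regularity of potential functions of the optimal transportation problem, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.
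\bibitem{mp} R. J. McCann and B. Pass, Optimal transportation between unequal dimensions, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1475--1520; arXiv:1805.11187.
\bibitem{pass} B. Pass, Regularity of optimal transportation between spaces with different dimensions, arXiv:1008.1544.
\bibitem{savin} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.
\bibitem{vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\bibitem{wang} X.-J. Wang, Some counterexamples to the regularity of Monge-Amp\`ere equations, \emph{Proc. Amer. Math. Soc.} 123 (1995), 841--845.
\end{thebibliography}
\end{document}
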